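\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}
\newcommand{\lap}{\partial_t\partial_{\bar t}}
\begin{document}
\title[Rational quotients and singular fibres]{On the isotriviality of
rational quotients and the minimal number of singular fibres}
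\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

All varieties are defined over $\C$. Consider a morphism $f:X\to Y$ with
connected fibres from a projective manifold of dimension $n+1$ onto a
non-singular curve of genus $g$, and let $F$ be a very general fibre.
Viehweg and Zuo proved in \cite{VZ1} that $f$ is birationally isotrivial if
it is smooth over $\C^*$ or over an elliptic curve, provided $F$ has a good
minimal model. This hypothesis excludes all uniruled fibres. We extend their
theorem to such fibres, and we determine in every dimension the least number
of singular fibres when the singularities are nodes.

Let $R$ be the rational quotient of $F$, i.e.\ a non-singular model of the
base of its maximal rationally connected fibration (\cite{Kol}, IV.5), and
put $r=\dim R$. The same construction for the generic fibre gives a
projective manifold $W$, a morphism $h:W\to Y$ with very general fibre $R$,
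and a dominant rational map $X\dashrightarrow W$ over $Y$.

Call a scheme-theoretic fibre of $f$ \emph{essential} if its singular locus
is non-empty of dimension at least $n-r$. Call an essential fibre
\emph{nodal} if its intersection with $n-r$ general very ample divisors has
only ordinary double points, in any number. If $F$ is not uniruled, then
$r=n$, one can take $W=X$, and every singular fibre is essential.

\begin{theorem}\label{main1}
Suppose that $R$ has a good minimal model and that $h$ is not birationally
isotrivial. Then the number of essential fibres of $f$ is at least
\begin{enumerate}
\item[i)] $3$, if $Y=\P^1$;
\item[ii)] $1$, if $Y$ is an elliptic curve;
\item[iii)] $2r+2$, if $Y=\P^1$ and all essential fibres are nodal;
\item[iv)] $2r+3$, if in addition to the conditions in iii) one has
$\kappa(R)>0$.
\end{enumerate}
Each of these bounds is attained for all $n\ge r\ge1$.
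\end{theorem}

The variety $R$ is never uniruled \cite{GHS}. It has a good minimal model if
$r\le3$, or if it is of general type \cite{BCHM}. The existence of good
minimal models in general has been announced in \cite{OAI} and \cite{HJL}.
We do not use these preprints; granting them, \ref{main1} holds with no
hypothesis on $F$.

For $r=n$, parts i) and ii) are the theorem of Viehweg and Zuo. For $r<n$
the closest earlier results are those of Church \cite{Chu} on rational
quotients of manifolds with nowhere vanishing one-forms, and of Pieloch
\cite{Pie} on sections and unirulings of families over $\P^1$. For $n=r=1$,
part iii) is due to Beauville \cite{Bea} and part iv) to Tan \cite{Tan}.

It is also shown in \cite{VZ1} that a surjection from a manifold of
non-negative Kodaira dimension to $\P^1$ has at least three critical values.
For Lefschetz fibrations the true bound grows with the dimension.

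\begin{theorem}\label{main2}
Let $X$ be a projective manifold, and let $f:X\to\P^1$ be a surjective
morphism whose critical points are all non-degenerate. If $\kappa(X)\ge0$,
then $f$ has at least $2\dim X+2$ critical values. If $\kappa(X)>0$, it has
at least $2\dim X+3$. Both bounds are attained in every dimension $\ge2$.
\end{theorem}

For surfaces the bound $6$ is due to Tan, Tu and Zamora \cite{TTZ}. The
bound $7$ is due to Lu, Tan and Zuo \cite{LTZ} for $\kappa(X)=2$, and to Hu,
L\"u and Zuo \cite{HLZ} for $\kappa(X)=1$. In higher dimensions \cite{LTZ}
gives the bound $2+4/n$ for semistable families of minimal manifolds.

The counts rest on an Arakelov inequality, together with a description of
the case of equality. Let $s'$ be the number of nodal fibres of $f$ and
$s''$ the number of the other essential fibres. Let $\delta$ count those
among the latter which are not reduced normal crossing divisors.

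\begin{theorem}\label{main3}
Let $r\ge1$ and $d=\frac12\big(r(2g-2+s'')+s'\big)$. Every non-zero subsheaf
$\sE$ of $h_*\omega_{W/Y}^\nu$ satisfies
$$
\frac{\deg\sE}{\rank\sE}\le\nu\cdot\big(\max\{d,0\}+\delta\big).
$$
If $d>0$ and $\delta=0$, and if equality holds for an invertible subsheaf
$\sA$, then $\omega_{W/Y}^\nu\otimes h^*\sA^{-1}$ has Iitaka dimension zero.
\end{theorem}

For $W=X$ semistable, the known bound is $\nu\frac n2(2g-2+s'+s'')$, see
\cite{VZ3} and \cite{LYZ}, and the case of equality is studied in
\cite{HLZ}. In \ref{main3} a nodal fibre costs only $1/r$ of a semistable
one. Over $\P^1$ equality occurs for $s''=0$ and every $s'\ge2r+2$.

The passage to uniruled fibres works over any base. Here $\bar\kappa$ is the
logarithmic Kodaira dimension, and ``special'' is meant in the sense of
Campana \cite{Cam}.

\begin{theorem}\label{main4}
Let $X_0\to Y_0$ be a smooth projective morphism of quasi-projective
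manifolds, with connected fibres. Suppose that the rational quotient of a
very general fibre has a good minimal model, and let $v$ be the birational
variation of the family of rational quotients.
\begin{enumerate}
\item[a)] If $v=\dim Y_0$, then $Y_0$ is of log general type.
\item[b)] If $\bar\kappa(Y_0)\ge0$, then $\bar\kappa(Y_0)\ge v$.
\item[c)] If $Y_0$ is special, then $v=0$.
\end{enumerate}
\end{theorem}

When the fibres themselves have good minimal models, these are the
conjectures of Viehweg, of Kebekus and Kov\'acs, and of Campana. In that
case a) was proved in \cite{VZ2}, \cite{CP} and \cite{PS}, and b) and c) by
Taji \cite{Taj}, building on \cite{JK}.

As in \cite{VZ1}, we take a root of a pluricanonical form and apply the
Kodaira--Spencer map to it repeatedly. We use that the Hodge norms of the
resulting classes can be estimated one point of $Y$ at a time, on any family
which dominates $W$ near that point. So $W$ need not have a smooth model.

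We do not prove that the fibres of a smooth family over $\C^*$ or over an
elliptic curve are themselves birational to each other when they are
uniruled. We know neither a proof of this nor a counterexample.

\section{Pluricanonical forms and Hodge metrics}

In the first two sections $h:W\to Y$ is any surjective morphism of
projective manifolds whose general fibre has dimension $r\ge1$. The fibres
need not be connected, and for the moment $\dim Y$ is arbitrary.

A \emph{pluricanonical form} is a non-zero section $\varphi$ of some
$\omega_{W/Y}^\nu$, $\nu\ge1$, over the generic point of $Y$. Choose a
projective manifold $Z$ and a generically finite surjection $\pi:Z\to W$
such that $\pi^*\varphi=\sigma^\nu$, for a section $\sigma$ of
$\pi^*\omega_{W/Y}$ over the generic point of $Y$. On a dense Zariski open
subset of $Y$, the primitive parts of $H^r(Z_y,\C)$ form a polarized
variation of Hodge structures. Let $(\bigoplus E^{r-j,j},\theta)$ be its
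Higgs bundle. We normalize the Hodge metric on $E^{r-j,j}$ by
$$
\|e\|^2=\frac1{\deg\pi}\Big|\int_{Z_y}e\wedge\bar e\,\Big|.
$$
Then $\sigma$ is a rational section of $E^{r,0}$, and
$\|\sigma\|^2=\int_{W_y}|\varphi|^{2/\nu}$. For local vector fields
$\xi=(\xi_1,\ldots,\xi_j)$ on $Y$ put
$$
\sigma_\xi=\theta(\xi_1)\cdots\theta(\xi_j)\sigma .
$$
Cup product with a K\"ahler class of $Z$ commutes with $\theta$ and kills
$\sigma$. So $\sigma_\xi$ is primitive for every such class. Since $\theta$
also commutes with pullbacks, $\|\sigma_\xi\|$ does not depend on the choice
of $Z$.

We need three standard facts (\cite{Gri}, \cite{Sch}).
\begin{enumerate}
\item[(H1)] Let $e$ be a nowhere vanishing holomorphic section of $E^{p,q}$
along a disc with coordinate $t$, and write $\theta=\theta(\partial_t)$.
Then
$$
\lap\log\|e\|^2=
\frac{\|\theta^*e\|^2-\|\theta e\|^2+\|e^\perp\|^2}{\|e\|^2},
$$
where $e^\perp$ is the part of the covariant derivative of $e$ orthogonal to
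$e$. For a $\theta$-invariant subbundle $\sG$, the logarithm of the norm of
a local generator of $\det\sG$ is plurisubharmonic.
\item[(H2)] Near a general point of a divisor $t=0$, with coordinates
$t,z_2,z_3,\ldots$, the operators $\theta(t\partial_t)$ and
$\theta(\partial_{z_i})$ are bounded.
\item[(H3)] Let $Y$ be a curve. For a non-zero rational section $e$ of
$E^{p,q}$ and a parameter $t$ at $y\in Y$, the limit
$\ord_y(e)=\lim_{t\to0}\log\|e\|/\log|t|$ exists in $\Q$. A section which
is holomorphic outside a finite set, and whose norm grows at most like a
power of $1/|t|$ at each of its points, is rational.
\end{enumerate}

\begin{definition}\label{good}
A \emph{cover} of $h$ is a projective manifold $W'$ over $Y$, together with
a generically finite dominant rational map $W'\dashrightarrow W$ over $Y$. A
point $y\in Y$ is \emph{good} if some cover is smooth over $y$. If $Y$ is a
curve, $y$ is \emph{nodal} if some cover has only non-degenerate critical
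points over $y$.
\end{definition}

The cover may depend on $y$.

\begin{lemma}\label{bertini}
Let $f:X\to Y$ be a morphism of projective manifolds of relative dimension
$n$, and let $X\dashrightarrow W$ be a dominant map over $Y$. If
$f^{-1}(y)$ has dimension $n$ and its singular locus is empty or of
dimension less than $n-r$, then $y$ is good. If $Y$ is a curve and
$f^{-1}(y)$ is nodal, then $y$ is nodal.
\end{lemma}

\begin{proof}
Let $W'\subset X$ be the intersection of $n-r$ general very ample divisors.
The general fibre of $X\dashrightarrow W$ has dimension $n-r$, so $W'$ is a
cover. In the first case $W'$ misses the singular locus of $f^{-1}(y)$, and
$W'_y$ is non-singular by Bertini's theorem. In the second case $W'$ is
non-singular and $W'_y$ has only ordinary double points.
\end{proof}

\begin{lemma}\label{ltwo}
Let $W'$ be a cover with a K\"ahler metric, and let $\varphi'$ be the
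pullback of $\varphi$. For general $y$, let
$\kappa_i\in A^{0,1}(W'_y,T_{W'_y})$ be any representative of the
Kodaira--Spencer class of $\xi_i$. Then
$$
\|\sigma_\xi\|^2\le
C\int_{W'_y}|\kappa_1\wedge\cdots\wedge\kappa_j|^2\,|\varphi'|^{2/\nu},
$$
where $C$ depends only on $r$.
\end{lemma}

\begin{proof}
We may choose $Z$ to dominate $W'$, and so assume $W'=W$. Over a dense open
subset of $Y$, pullback of forms followed by multiplication with $\sigma$
gives maps
$$
R^jh_*(\Omega^{r-j}_{W/Y}\otimes\omega_{W/Y}^{-1})\longrightarrow
R^j(h\circ\pi)_*\Omega^{r-j}_{Z/Y}.
$$
They come from a morphism of the tautological exact sequences, so they
commute with the Kodaira--Spencer maps; this is the construction of
\cite{VZ1}, section 3. For $j=0$ the section $1$ is sent to $\sigma$.
Identify $\Omega^{r-j}\otimes\omega^{-1}$ with $\bigwedge^jT$. Up to a
universal constant, $\sigma_\xi$ is then the Dolbeault class of
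\begin{equation}\label{rep}
\beta=\sigma\cdot\pi^*(\kappa_1\wedge\cdots\wedge\kappa_j).
\end{equation}

Let $\gamma$ be the K\"ahler form of $W$, let $\gamma_Z$ be one on $Z$, and
put $\gamma_\epsilon=\pi^*\gamma+\epsilon\gamma_Z$. The class $\sigma_\xi$
is primitive for $\gamma_\epsilon$. By the Hodge--Riemann relations,
$\deg\pi\cdot\|\sigma_\xi\|^2$ is a universal multiple of the squared $L^2$
norm of its harmonic representative. That norm is at most the $L^2$ norm of
$\beta$ for $\gamma_\epsilon$.

Locally $\beta$ is a bounded function times the pullback of a smooth form.
Hence its pointwise $\gamma_\epsilon$-norm is bounded independently of
$\epsilon$. The claim follows by dominated convergence as $\epsilon\to0$.
\end{proof}

\begin{corollary}\label{bounded}
Let $y$ be good and let the $\xi_i$ be holomorphic at $y$. Then
$\|\sigma_\xi\|/\|\sigma\|$ is bounded near $y$. This remains true if
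$\varphi$ is only defined over a finite covering of $Y$.
\end{corollary}

\begin{proof}
On a cover which is smooth over $y$, choose $C^\infty$ lifts of the $\xi_i$
of type $(1,0)$. Applying $\bar\partial$ along the fibres gives
representatives $\kappa_i$ which are uniformly bounded near $y$. A finite
covering of $Y$ is \'etale at general points, so \ref{ltwo} applies to it
with the same $\kappa_i$.
\end{proof}

Until the end of section 2, let $Y$ be a curve of genus $g$. Fix disjoint
finite sets $S',S''\subset Y$ such that the points of $S'$ are nodal and the
points outside $S'\cup S''$ are good. For $0\le j\le r$ define numbers $w_y$
and $p_j(y)$ as follows.
$$
\begin{array}{l|c|c}
 & w_y & p_j(y)\\ \hline
y\notin S'\cup S'' & 0 & 0\\
y\in S' & 1/r & \min\{1,\max\{0,j-\frac{r-1}2\}\}\\
y\in S'' & 1 & j
\end{array}
$$
Given a local parameter $t$, write $\sigma_j=\theta(\partial_t)^j\sigma$.

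\begin{proposition}\label{orders}
\begin{enumerate}
\item[a)] If $\sigma_j\ne0$, then
$\ord_y(\sigma_j)\ge\ord_y(\sigma)-p_j(y)$.
\item[b)] If $\varphi$ is regular along $h^{-1}(y)$, then
$\ord_y(\sigma)\ge-1$. If moreover $y$ is good or nodal, or if some cover
has a reduced normal crossing fibre over $y$, then $\ord_y(\sigma)\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part a) follows from \ref{bounded} at good points and from (H2) at points of
$S''$.

Let $y$ be nodal and let $W'$ be a corresponding cover. Its fibre over $y$
is reduced. Multiplying $\varphi$ by a power of $t$ shifts all the orders by
the same amount. So we may assume that $\varphi'$ is regular along $W'_y$
and not identically zero on it. Then $\|\sigma\|$ is bounded away from zero,
and $\ord_y(\sigma)\le0$. It remains to prove
$\ord_y(\sigma_j)\ge-p_j(y)$. We apply \ref{ltwo} to two different lifts of
$\partial_t$.

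Around each critical point over $y$ choose coordinates with
$t=x_0^2+\cdots+x_r^2$. Let $\chi$ be a cut-off function supported in these
charts and equal to one near the critical points. Let $v_0$ be a $C^\infty$
lift of $\partial_t$ outside the critical points.

First take
$$
v=\chi\cdot\frac{\sum\bar x_i\partial_{x_i}}{2|x|^2}+(1-\chi)v_0 .
$$
In the charts $\kappa=\bar\partial v$ is $O(|x|^{-2})$, and
$|\varphi'|^{2/\nu}$ is $O(|x|^{-2})$ times the volume form of $W'_t$. On
$W'_t$ one has $|x|^2\ge|t|$. Since $W'_t$ is an affine quadric in these
coordinates, its part with $|x|\le\rho$ has volume $O(\rho^{2r})$, uniformly
in $t$. Summing over dyadic shells gives
$$
\|\sigma_j\|^2=O\big(|\log|t||\cdot\max\{1,|t|^{r-1-2j}\}\big).
$$
Hence $\ord_y(\sigma_j)\ge-\max\{0,j-\frac{r-1}2\}$.

Next let $\eta=\frac12\sum x_i\partial_{x_i}$ and take
$v=\chi\eta/t+(1-\chi)v_0$. As $\eta/t$ is holomorphic for $t\ne0$,
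$$
\kappa=\bar\partial\chi\otimes(\eta/t-v_0)+(1-\chi)\bar\partial v_0 .
$$
This form vanishes near the critical points. Since
$\bar\partial\chi\wedge\bar\partial\chi=0$, all its exterior powers are
$O(1/|t|)$. Hence $\ord_y(\sigma_j)\ge-1$, and a) is proved.

In b) the form $\sigma\wedge dt$ is holomorphic on $Z$ near $Z_y$. So
$\|\sigma\|^2$ is integrable near $y$, and $\ord_y(\sigma)\ge-1$. The
pullback of $\varphi$ to any cover is regular over $y$. Therefore
$\|\sigma\|$ is bounded if the cover is smooth over $y$. It grows at most
like a power of $|\log|t||$ if the fibre is nodal, by the first estimate
above. The same holds for a reduced normal crossing fibre, because then
$\omega_{W'/Y}$ is generated by logarithmic forms.
\end{proof}

\section{The degree of a pluricanonical form}

Define
$$
\deg\varphi=\sum_{y\in Y}\ord_y(\sigma)
\qquad\text{and}\qquad
d=\frac r2\Big(2g-2+\sum_{y\in Y}w_y\Big).
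$$
We use the Poincar\'e--Lelong formula in the following form.

\begin{lemma}\label{lelong}
Let $u\,|dt|^{2M}$ be a positive $C^\infty$ section of
$|\omega_Y|^{2M}$ outside a finite set, with $\log u$ subharmonic. Suppose
that $b_y=\lim\log u/\log|t|^2$ exists and is finite at each $y\in Y$. Then
$\sum b_y\le M(2g-2)$. If equality holds, $\log u$ is harmonic outside the
finite set.
\end{lemma}

\begin{proof}
The function $\log u-b_y\log|t|^2$ is subharmonic and $o(|\log|t||)$, so it
extends subharmonically to $t=0$. Thus
$\frac i{2\pi}\partial\bar\partial\log u-\sum b_y[y]$ is a non-negative
measure on $Y$. Its mass is $M(2g-2)-\sum b_y$.
\end{proof}

\begin{proposition}\label{degree}
Every pluricanonical form satisfies $\deg\varphi\le\max\{d,0\}$.
\end{proposition}

\begin{proof}
Let $\ell\le r$ be the largest index with $\sigma_\ell\ne0$, and let
$M=\ell(\ell+1)/2$. Put $u_j=\|\sigma_j\|^2$ and $q_j=u_j/u_{j-1}$, with
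$q_0=q_{\ell+1}=0$. From
$\langle\theta^*\sigma_j,\sigma_{j-1}\rangle=u_j$ we get
$\|\theta^*\sigma_j\|^2\ge q_ju_j$. So (H1) gives
\begin{equation}\label{toda}
\lap\log u_j\ge q_j-q_{j+1}+\|\sigma_j^\perp\|^2/u_j
\qquad(0\le j\le\ell).
\end{equation}
Adding these, we see that $\log(u_0\cdots u_\ell)$ is subharmonic.

For every $y$ one has $\sum_{j\le\ell}p_j(y)\le Mw_y$. This is clear outside
$S'$. For $y\in S'$ the sum equals $\max\{0,\ell-\frac{r-1}2\}$, and
$$
\frac Mr-\Big(\ell-\frac{r-1}2\Big)=\frac{(r-\ell)(r-\ell-1)}{2r}\ge0 .
$$
Now \ref{orders}, a), and \ref{lelong} yield
$$
(\ell+1)\deg\varphi-M\sum_yw_y\le\sum_y\sum_{j\le\ell}\ord_y(\sigma_j)
\le M(2g-2).
$$
In other words, $\deg\varphi\le\ell d/r$.
\end{proof}

Call $\varphi$ \emph{extremal} if $\deg\varphi=d>0$. In this case $\ell=r$,
and every inequality in the last proof is an equality. Thus
\begin{equation}\label{exact}
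\ord_y(\sigma_j)=\ord_y(\sigma)-p_j(y),\qquad
\lap\log u_j=q_j-q_{j+1},\qquad \sigma_j^\perp=0
\end{equation}
for all $y$ and $j$. The next lemma is an instance of Simpson's uniqueness
theorem for harmonic metrics \cite{Sim}, which is used for a similar purpose
in \cite{HLZ}. We give a direct proof.

\begin{lemma}\label{unique}
The functions $q_1,\ldots,q_r$ are the same for all extremal forms.
\end{lemma}

\begin{proof}
Let $\tilde\sigma$, $\tilde u_j$ and $\tilde q_j$ belong to a second
extremal form. Put $\rho_j=u_j/\tilde u_j$ and $\rho=\sum_{j=0}^r\rho_j$. By
convexity, (\ref{exact}) and summation by parts,
$$
\rho\cdot\lap\log\rho\ge\sum_{j=0}^r\rho_j\,\lap\log\rho_j
=\sum_{j=1}^r(\rho_j-\rho_{j-1})(q_j-\tilde q_j).
$$
Since $q_j/\tilde q_j=\rho_j/\rho_{j-1}$, each term on the right is
non-negative, and it is zero only where $q_j=\tilde q_j$. By (\ref{exact}),
the numbers $b_y$ attached to $\rho$ are
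$\ord_y(\sigma)-\ord_y(\tilde\sigma)$, and their sum is zero. So $\log\rho$
is harmonic, by \ref{lelong} with $M=0$, and all the terms vanish.
\end{proof}

For semistable families of curves, the following statement reflects the fact
that extremal families are Teichm\"uller curves (\cite{Moe}, and \cite{HLZ},
Theorem B).

\begin{proposition}\label{quadratic}
Let $\varphi$ be extremal. There is a section $\tau$ of $\omega_{W/Y}^2$
over the generic point of $Y$ such that
$\frac2\nu\operatorname{div}(\varphi)-\operatorname{div}(\tau)$ is the
pullback of a $\Q$-divisor on $Y$.
\end{proposition}

\begin{proof}
Take for $Z$ an equivariant desingularization of the cyclic covering of $W$
obtained by adjoining a $\nu$-th root of $\varphi$. Fix a non-zero rational
vector field $\xi$ on $Y$ and put $e=\theta(\xi)^r\sigma$, a section of
$E^{0,r}$.

Since $e^\perp=0$, the linear form $\langle\,\cdot\,,e\rangle/\|e\|^2$ on
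$E^{0,r}$ is holomorphic outside a finite set. By Serre duality,
$\sigma^\vee=\bar e/\|e\|^2$ is a holomorphic section of $E^{r,0}$ there. It
has norm $1/\|e\|$, so it is rational by (H3). Using (\ref{exact}) and
$p_r(y)=rw_y$, we find
$$
\sum_y\ord_y(\sigma^\vee)=-\Big(d-r\sum_yw_y+r(2-2g)\Big)=d .
$$

The Galois group acts on $\sigma$ and on $e$ by the same character, and on
$\sigma^\vee$ by its inverse. So $\tau=\sigma\cdot\sigma^\vee$ descends to a
rational section of $\omega_{W/Y}^2$. On a general fibre of $h$ the
multivalued form $\sigma$ is locally bounded and $\sigma^\vee$ is square
integrable. Hence $\tau$ is locally square integrable, and therefore
holomorphic on that fibre.

Let $\tilde\sigma$ be a square root of $\tau$, on some
$\tilde\pi:\tilde Z\to W$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\|\tilde\sigma\|^2=\int_{W_y}|\tau|\le\|\sigma\|\cdot\|\sigma^\vee\| .
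\end{equation}
It follows that $\deg\tau\ge d$, so $\tau$ is extremal. Put
$\tilde e=\theta(\xi)^r\tilde\sigma$. By \ref{unique},
$$
\|\tilde e\|/\|\tilde\sigma\|=\|e\|/\|\sigma\| .
$$

Let $\kappa$ be the Kodaira--Spencer class of $\xi$ on $W_y$. By
(\ref{rep}), the two numbers
$$
\frac1{\deg\pi}\int_{Z_y}e\wedge\sigma^\vee
\qquad\text{and}\qquad
\frac1{\deg\tilde\pi}\int_{\tilde Z_y}\tilde e\wedge\tilde\sigma
$$
are the same multiple of the Serre pairing of
$\kappa^r\in H^r(W_y,\omega_{W_y}^{-1})$ with $\tau$. The first has absolute
value $\|e\|\cdot\|\sigma^\vee\|$, and the second at most
$\|\tilde e\|\cdot\|\tilde\sigma\|$. Dividing by $\|e\|/\|\sigma\|$ gives
the reverse of (\ref{cs}).

So (\ref{cs}) is an equality, and $|\sigma^\vee/\sigma|$ is constant on each
general fibre. The rational function $\varphi^2/\tau^\nu$ therefore has
constant absolute value on these fibres. It comes from the Stein
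factorization of $h$, and a power of its absolute value is the absolute
value of its norm to $Y$. Its divisor thus has the required form.
\end{proof}

Let $\delta$ be at least the number of points of $S''$ over which no cover
has a reduced normal crossing fibre.

\begin{corollary}\label{arakelov}
The conclusions of \ref{main3} hold for $h$, $d$ and $\delta$ as in this
section.
\end{corollary}

\begin{proof}
Let $\sA\subset h_*\omega_{W/Y}^\nu$ be invertible, and let $\varphi$ be a
rational section of $\sA$ with divisor $\sum a_y[y]$. Applying \ref{orders},
b), to $t^{-a_y}\varphi$, we get $\ord_y(\sigma)\ge a_y/\nu$, with a loss of
at most one at no more than $\delta$ points. Hence
$\deg\sA\le\nu(\deg\varphi+\delta)$, and \ref{degree} gives the inequality
for $\sA$.

A general $\sE$ may be replaced by its maximal destabilizing subsheaf, of
slope $\mu$. The image of the semistable sheaf $S^k\sE$ in
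$h_*\omega_{W/Y}^{k\nu}$ is non-zero, of slope at least $k\mu$. By
Riemann--Roch it contains an invertible subsheaf of degree at least
$k\mu-g$. Now let $k\to\infty$.

Suppose that $\delta=0$ and $\deg\sA=\nu d>0$. Let $\Gamma$ be the divisor
of a non-zero section of $(\omega_{W/Y}^\nu\otimes h^*\sA^{-1})^k$. The
corresponding form is extremal, and the estimate for $\ord_y$ above is an
equality at every $y$. In particular $\Gamma$ contains no complete smooth
fibre of $h$. So \ref{quadratic} shows that $2\Gamma/k\nu$ is integral
outside the singular fibres.

If the Iitaka dimension were positive, then for some $k$ there would be two
such divisors $\Gamma_0$ and $\Gamma_1$, with a component of $\Gamma_1$
lying neither in $\Gamma_0$ nor in a singular fibre. Its coefficient in
$2(i\Gamma_0+\Gamma_1)/(i+1)k\nu$ lies strictly between $0$ and $1$ for
$i\gg0$, a contradiction.
\end{proof}

\section{Positivity over the projective line}

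To obtain exact counts we need forms of degree close to one, and not just of
positive degree. We use two results of the minimal model program for
projective klt pairs.
\begin{enumerate}
\item[(M1)] If $K+B$ is not pseudo-effective, some $(K+B)$-MMP ends with a
Mori fibre space (\cite{BCHM}, 1.3.3).
\item[(M2)] If the very general fibre of a morphism has a good minimal
model, then the pair has a relative good minimal model (\cite{HX}, 2.12).
This applies to fibres of numerical dimension zero, by \cite{Gon}.
\end{enumerate}

\begin{proposition}\label{mmp}
Let $h:W\to\P^1$ be a surjective morphism from a projective manifold, with
connected fibres. Suppose that its very general fibre $R$ has a good minimal
model.
\begin{enumerate}
\item[a)] If $K_W+\lambda R$ is pseudo-effective, then
$\kappa(K_W+\lambda'R)\ge0$ for all rational $\lambda'>\lambda$.
\item[b)] If $K_W+R$ is not pseudo-effective, then $W$ is birational over
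$\P^1$ to a product.
\item[c)] If $K_W+\lambda R$ is pseudo-effective for $\lambda=1$ but for no
$\lambda<1$, then $\kappa(K_W+R)\ge\kappa(R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) On a relative good minimal model, the canonical divisor is the pullback
of a relatively ample $\Q$-divisor $H$ on the relative canonical model
$T\to\P^1$. Let $R_T$ be a fibre of $T$. Then $H+\lambda R_T$ is
pseudo-effective and $H+bR_T$ is ample for $b\gg0$. So $H+\lambda'R_T$ is
big. The sections of its multiples pull back to sections of multiples of
$K_W+\lambda'R$.

For the other two parts let $B\sim_\Q R$ be half the sum of two general
fibres. If $W'$ is a $\Q$-factorial birational model of $W$, write $R'$ for
the transform of a very general fibre, and $R^\dagger$ for the normalization
of $R'$. The different is effective, so adjunction gives
\begin{equation}\label{adj}
\kappa\big((K_{W'}+R')|_{R^\dagger}\big)\ge\kappa(R)\ge0 .
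\end{equation}

b) By (M1) we reach a Mori fibre space $W'\to T$ on which $-(K_{W'}+R')$ is
relatively ample. Since $K_{W'}+bR'$ is $\Q$-effective for $b\gg0$, the
divisor $R'$ is ample over $T$. Let $G$ be a general fibre of $W'\to T$. If
$\dim G\ge2$, then $R'$ is covered by curves contracted in $T$, which
contradicts (\ref{adj}). So $G\cong\P^1$ and $0<R'\cdot G<2$. Thus $G$ maps
to $\P^1$ with degree one, and $W\dashrightarrow T\times\P^1$ is birational.

c) We begin as in \cite{DHP}, section 8. For rational $\lambda<1$ close to
one, apply (M1) to $(W,\lambda B)$, obtaining $W'\to T$. As $K_{W'}+B'$ is
pseudo-effective, $B'$ is ample over $T$, and $K_{W'}+\lambda'B'\equiv_T0$
for some $\lambda'\in(\lambda,1]$. If $\lambda$ is close enough to one, the
ascending chain condition for log canonical thresholds shows that $(W',B')$
is log canonical. The ascending chain condition for numerically trivial
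pairs then gives $\lambda'=1$ (\cite{HMX}, 1.1 and 1.5).

Blowing up $W$ does not change $\kappa(K_W+R)$. So we may assume that
$W\to W'$ is a morphism, and choose $B$ general again. On a very general
fibre of $W\to T$, the divisor $K_W+B$ is pseudo-effective and numerically
equivalent to a divisor exceptional over the fibre of $W'$. It therefore has
numerical dimension zero there.

By (M2), $(W,B)$ has a good minimal model $(W'',B'')$ over $T$. The divisor
$K_{W''}+B''$ is $\Q$-linearly equivalent to the pullback of a $\Q$-divisor
$N$ on a birational model $T''$ of $T$. The transform $R''\sim_\Q B''$ of
$R$ dominates $T''$, because $R'$ is ample over $T$. Applying (\ref{adj}) to
$W''$, we get
$$
\kappa(K_W+R)=\kappa(N)=\kappa\big((K_{W''}+R'')|_{R^\dagger}\big)
\ge\kappa(R).\qedhere
$$
\end{proof}

\section{Base spaces of arbitrary dimension}

Let $h:W\to Y$ be a surjective morphism of projective manifolds with
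connected fibres, whose very general fibre has a good minimal model. Assume
$v=\Var(h)>0$. Let $D$ be a simple normal crossing divisor on $Y$ such that
all points of $Y-D$ are good. This property persists if we blow up $Y$ and
replace $D$ by its reduced preimage.

We use two theorems of Kawamata \cite{Kaw} on families whose fibres have
good minimal models. First, among the algebraically closed subfields of
$\overline{\C(Y)}$ over which the geometric generic fibre is birationally
defined, there is a unique minimal one, $L$. It has transcendence degree $v$
(loc.\ cit., section 7). Second, for a family of maximal variation, the
direct image of some power of the relative dualizing sheaf is big (loc.\
cit., 1.1, together with \cite{Vie}, 3.5).

By uniqueness, $L$ is stable under the Galois group of $\C(Y)$. So it is the
algebraic closure of $L\cap\C(Y)$. The latter field is algebraically closed
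in $\C(Y)$, and it defines a rational map $\psi:Y\dashrightarrow B$ with
connected fibres and $\dim B=v$.

Choose models on which $\psi$ is a morphism and $B$ is non-singular. For a
prime divisor $Q\subset B$, let $m_Q$ be the least multiplicity of a
component of $\psi^*Q$ which dominates $Q$ and does not lie in $D$. Put
$m_Q=\infty$ if there is none. Campana's orbifold divisor is
$\Delta=\sum(1-1/m_Q)Q$.

\begin{proposition}\label{orbifold}
If the support of $\Delta$ has simple normal crossings, then $K_B+\Delta$ is
big.
\end{proposition}

\begin{proof}
The strategy is that of \cite{VZ2} and \cite{JK}, with \ref{bounded} taking
the place of the smoothness of $h$.

Let $B_\Delta\to B$ be an adapted Kawamata covering, and let
$\Omega_\Delta$ be the orbifold cotangent bundle on it. Over a general point
of a prime divisor $Q=\{t=0\}$, its dual is generated by
\begin{equation}\label{fields}
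t^{1-1/m_Q}\partial_t,\quad\partial_{z_2},\ \ldots,\ \partial_{z_v}.
\end{equation}
By \cite{CP}, 7.11, $K_B+\Delta$ is big as soon as some tensor power of
$\Omega_\Delta$ contains the pullback of a big invertible sheaf on $B$. In
constructing such a sheaf we may ignore closed subsets of $B$ of codimension
two.

Over a finite extension of $\C(B)$ there is a family of maximal variation
which becomes birational to $W$ over $\overline{\C(Y)}$. Enlarging the
extension, we may assume that it is semistable in codimension one. Let
$A=\sum a_QQ$ be an ample divisor on $B$. By the bigness of the direct
image, this family has a $\nu$-canonical form $\varphi$ which vanishes along
the pullback of $A$, over the complement of a set of codimension two.

Pass to a normal finite Galois covering $\rho:B'\to B$ which dominates
$B_\Delta$ and over which the family and $\varphi$ are defined. By
semistability, near a general point of any prime divisor $Q'$ over $Q$ we
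have
\begin{equation}\label{growth}
\|\sigma\|=O(|t|^{a_Q/\nu-\epsilon})\qquad\text{for all }\epsilon>0 .
\end{equation}

We claim that the same bound holds for $\sigma_\xi$ whenever the $\xi_i$ are
among the fields (\ref{fields}). For $m_Q=\infty$ this follows from (H2).
Otherwise let $P\not\subset D$ be a component of $\psi^*Q$ of multiplicity
$m_Q$ which dominates $Q$. Near a general point of $P$, the fields
(\ref{fields}) are the images of holomorphic vector fields on $Y$, since
$t^{1/m_Q},z_2,\ldots,z_v$ are part of a coordinate system there.

The ring $\C(Y)\otimes_{\C(B)}\C(B')$ is a field. Let $Y'$ be the
normalization of $Y$ in a finite extension of it over which the two families
are birational. Since $\psi$ is flat at the generic point of $P$, some prime
divisor $P'\subset Y'$ dominates both $P$ and $Q'$. By \ref{bounded},
$\|\sigma_\xi\|/\|\sigma\|$ is bounded near the general points of $P'$. The
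map $Y'\to B'$ is open at these points, which proves the claim.

Let $T'$ be the pullback of $\Omega_\Delta^\vee$ to $B'$. Let $\sG_j$ be the
image of $S^jT'$ under $\xi\mapsto\sigma_\xi$, in the sheaf of rational
sections of $E^{r-j,j}$. Put $\sG=\bigoplus\sG_j$, $k=\rank\sG$ and
$\sN=\det\sG$. Then $\sN^{-1}\subset(T'^\vee)^{\otimes M}$ for some $M$.

The sheaf $\sG$ is generically $\theta$-invariant. By (H1), the logarithm of
the norm of a local generator of $\sN$ is plurisubharmonic outside a
divisor. At a general point of $Q'$, one such generator is an exterior
product of $k$ sections $\sigma_\xi$, so its norm is
$O(|t|^{ka_Q/\nu-\epsilon})$. Hence the logarithm of the norm of a local
generator of $\sN^\nu(k\rho^*A)$ extends plurisubharmonically across the
general points of all the $Q'$.

Let $N$ be the dual of the norm of $\sN$ from $B'$ to $B$. Plurisubharmonic
functions extend over analytic subsets of codimension two, so
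$N^\nu(-k\deg\rho\cdot A)$ is pseudo-effective. Thus $N$ is big.

The sheaf $\rho^*N$ is the tensor product of the Galois conjugates of
$\sN^{-1}$, so it lies in a tensor power of $T'^\vee$. This inclusion is a
non-zero section of the pullback of a vector bundle on $B_\Delta$. The
product of its conjugates over $B_\Delta$ is a non-zero section of a
symmetric power of that bundle. It embeds the pullback of a power of $N$ in
a tensor power of $\Omega_\Delta$.
\end{proof}

\section{Examples}

In a birationally isotrivial family over a curve, every pluricanonical form
has degree at most zero. Indeed, after a finite base change it spans a
subsheaf of the trivial bundle of pluricanonical forms of a product. By
\ref{orders}, b), a family with non-degenerate critical points is therefore
not birationally isotrivial if some $f_*\omega_{X/Y}^\nu$ has an invertible
subsheaf of positive degree.

\begin{example}\label{quadrics}
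Let $r\ge1$, $m\ge2r+2$ and $k=m-r-1$, and let $\zeta$ be a primitive $m$-th
root of unity. On $\P^{m-1}$ consider the quadrics
$$
Q_j=\sum_{i=0}^{m-1}\zeta^{ij}z_i^2\qquad(0\le j\le k).
$$
By Vandermonde's determinant, a common zero of $c$ consecutive $Q_j$ has at
least $c+1$ non-zero coordinates, and these quadrics meet transversally
there. So
$$
V=\{Q_1=\cdots=Q_{k-1}=0\}
$$
is a manifold of dimension $r+1$. The pencil $t=Q_k/Q_0$ on $V$ has a
non-singular base locus, and its member at $t=\infty$ is non-singular.
Blowing up the base locus gives $f:X\to\P^1$.

A point $z$ of the fibre over $t\ne\infty$ is singular if and only if there
is a monic polynomial $P$ of degree $k$, with $P(0)=-t$, which vanishes at
$\zeta^i$ for all $i$ in $I=\{i;\ z_i\ne0\}$. As $|I|\ge k$, this means that
$$
|I|=k\qquad\text{and}\qquad t=(-1)^{k+1}\prod_{i\in I}\zeta^i .
$$
Every set $I$ with $k$ elements is the support of a point of $V$. At such a
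point $Q_0\ne0$, and the $r+1$ functions $z_i$, $i\notin I$, are local
coordinates on $V$. For $P=\prod_{i\in I}(x-\zeta^i)$ and $t=-P(0)$ we have
$$
Q_k-tQ_0=\sum_{i\notin I}P(\zeta^i)z_i^2\quad\text{on }V .
$$
So all critical points are non-degenerate. The products
$\prod_{i\in I}\zeta^i$ run through the $m$-th roots of unity, so $f$ has
exactly $m$ critical values.

By adjunction $\omega_F=\sO_F(m-2r-2)$ and $\omega_V=\sO_V(m-2r-4)$. If $E$
is the exceptional divisor, then $F+E$ is twice the hyperplane class, and
$$
2K_{X/\P^1}\sim(m-2r)F+(m-2r-2)E .
$$
Hence $\sO_{\P^1}(m-2r)\subset f_*\omega_{X/\P^1}^2$. So $f$ is not
birationally isotrivial, and equality holds in \ref{main3}.
\end{example}

\begin{example}\label{elliptic}
Let $Y$ be an elliptic curve. Send the two free generators of
$\pi_1(Y-\{0\})$ to generators of $A_4\subset S_4$. Their commutator is a
product of two disjoint transpositions. We obtain a covering $C\to Y$ of
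degree four with $g(C)=2$, simply ramified at two points over $0$. Since
$A_4$ is primitive, $\pi_1(C)\to\pi_1(Y)$ is onto.

Let $f:C^{r+1}\to Y$ be the sum of the $r+1$ maps to $Y$. Its critical
points are non-degenerate and lie over $0$. Its fibres are reduced, so the
finite part of its Stein factorization is \'etale, hence trivial. The sheaf
$\omega_{C^{r+1}/Y}$ is ample. So the smooth fibres are canonically
polarized, and $f$ is not birationally isotrivial.
\end{example}

\section{The proofs of \ref{main1}, \ref{main2}, \ref{main3} and
\ref{main4}}

\begin{proof}[Proof of \ref{main3}]
Let $S'$ consist of the points with nodal fibres, and $S''$ of those with
other essential fibres. By \ref{bertini} these sets satisfy the assumptions
made before \ref{orders}. If $f^{-1}(y)$ is a reduced normal crossing
divisor, then so is the fibre of the cover constructed in \ref{bertini}. Now
apply \ref{arakelov}.
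\end{proof}

\begin{proof}[Proof of \ref{main1}]
Here $r\ge1$ and $\Var(h)=1$. Let $D$ be the set of points with essential
fibres, and put $s=\deg D$. All other points are good by \ref{bertini}. In
\ref{orbifold} we have $B=Y$ and $\Delta=D$, so $2g-2+s>0$. This proves i)
and ii).

In iii) we have $\delta=0$ and $d=s/2-r$. By \ref{mmp}, a) and b), the
divisor
$$
K_W+(1+\epsilon)R\sim_\Q K_{W/\P^1}-(1-\epsilon)R
$$
has non-negative Iitaka dimension for all rational $\epsilon>0$. So
$h_*\omega_{W/\P^1}^\nu$ contains $\sO_{\P^1}(\nu(1-\epsilon))$ for suitable
$\nu$. Then \ref{main3} gives $d\ge1$, that is, $s\ge2r+2$.

Suppose $s=2r+2$, so that $d=1$. By the same argument, $K_W+\lambda R$ is
not pseudo-effective for any $\lambda<1$. Hence
$\kappa(K_W+R)\ge\kappa(R)\ge0$, by \ref{mmp}, c). A non-zero section of
$\nu(K_W+R)$ defines a subsheaf $\sO_{\P^1}(\nu)$ for which equality holds
in \ref{main3}. Therefore $\kappa(K_W+R)=0$, and $\kappa(R)=0$. This proves
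iv).

It remains to show that the bounds are attained. Replacing $X$ by
$X\times\P^{n-r}$ reduces this to the case $n=r$. For i) take the product of
the Legendre family with a fixed abelian variety. For ii) take
\ref{elliptic}. For iii) and iv) take \ref{quadrics} with $m=2r+2$ and
$m=2r+3$, where $\omega_F$ is trivial and ample, respectively.
\end{proof}

\begin{proof}[Proof of \ref{main2}]
For $\dim X=1$ this is the Hurwitz formula. Let $\dim X=r+1\ge2$, and apply
\ref{arakelov} to $h=f$; connected fibres are not required there. With $s$
critical values we have $\delta=0$ and $d=s/2-r$.

A non-zero section of $\omega_X^\nu$ gives
$\sO_{\P^1}(2\nu)\subset f_*\omega_{X/\P^1}^\nu$. Thus $d\ge2$ and
$s\ge2r+4$. If $s=2r+4$, the statement on equality says that $\kappa(X)=0$.

In \ref{quadrics} one has $\kappa(X)=0$ for $m=2r+4$, and $X$ is of general
type for $m=2r+5$.
\end{proof}

\begin{proof}[Proof of \ref{main4}]
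We may assume $v>0$. Choose a non-singular projective compactification $Y$
of $Y_0$ with simple normal crossing boundary $D$, and a model $h:W\to Y$ of
the family of rational quotients. By \ref{bertini} all points of $Y_0$ are
good. If $v=\dim Y$, we can take $B=Y$ in \ref{orbifold}, and we obtain a).

In general \ref{orbifold} applies to arbitrarily high models of $\psi$, in
particular to neat ones. Adding exceptional divisors to $D$ can only
increase $\Delta$. So $\psi$ is a fibration of general type on $(Y,D)$ in
the sense of \cite{Cam}, with a base of dimension $v>0$. A special variety
has by definition no such fibration, which proves c).

For a fibration of general type, Campana's additivity theorem \cite{Cam}
says that $\kappa(K_Y+D)$ is the sum of $\dim B$ and the logarithmic Kodaira
dimension of a very general fibre. The latter is non-negative if
$\bar\kappa(Y_0)\ge0$, and b) follows.
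\end{proof}

\end{document}
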